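\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Rset}{\mathbf{R}}
\newcommand{\Sset}{\mathbf{S}}
\newcommand{\Cscr}{\mathscr C}

\begin{document}

\title[A short proof of the reversed HLS inequality]
{A short proof of the sharp reversed Hardy--Littlewood--Sobolev
inequality on $\Rset^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reversed Hardy--Littlewood--Sobolev (HLS) inequality
\[
\int_{\Rset^n}\int_{\Rset^n} f(x)|x-y|^\lambda g(y)\,dx\,dy
\geqslant \Cscr_{n,p,r}\|f\|_{L^p(\Rset^n)}\|g\|_{L^r(\Rset^n)},
\]
where $f,g\geqslant0$, $p,r\in(0,1)$ and $1/p+1/r-\lambda/n=2$, follows from
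a rescaling and one application of H\"older's inequality to each function.
The same rescaling yields optimal functions for all exponents. A single
reflection lemma then gives their radial symmetry and, when $p=r$, their form
and the sharp constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Hardy--Littlewood--Sobolev (HLS) inequality bounds the bilinear
form with kernel $|x-y|^{-\lambda}$, $0<\lambda<n$, from above by a product of
Lebesgue norms. In the diagonal case it is dual to the fractional Sobolev
inequality, and its sharp constant was found by Lieb \cite{Lieb}. Dou and Zhu
\cite{DZ} and Beckner \cite{Beckner} showed that a lower bound holds when the
kernel is a positive power of the distance.

Throughout the paper $n\geqslant1$, all functions $f,g$ are non-negative and
measurable, and
\begin{equation}\label{eqBalance}
p,r\in(0,1),\qquad \lambda>0,\qquad \frac1p+\frac1r-\frac\lambda n=2 .
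\end{equation}
We write $\|f\|_t=(\int f^t)^{1/t}$ for $t\ne0$, and
\[
I_\lambda f(y)=\int_{\Rset^n}|x-y|^\lambda f(x)\,dx,\qquad
I(f,g)=\int_{\Rset^n}\int_{\Rset^n}f(x)|x-y|^\lambda g(y)\,dx\,dy .
\]
By \eqref{eqBalance}, the positive numbers $1/p-1$ and $1/r-1$ add up to
$\lambda/n$. Hence $\lambda t/(1-t)>n$ for $t=p$ and for $t=r$, so that the
constants
\[
A_t=\Big(\int_{\Rset^n}(1+|x|^\lambda)^{-t/(1-t)}\,dx\Big)^{(1-t)/t},
\qquad t\in\{p,r\},
\]
are finite. Our main purpose is to give a very short proof of the following
result, which is \cite[Theorem 1]{NN}.

\begin{theorem}[reversed HLS inequality]\label{thmMAIN}
For all non-negative $f\in L^p(\Rset^n)$ and $g\in L^r(\Rset^n)$,
\begin{equation}\label{eqRHLS}
I(f,g)\geqslant \frac1{4A_pA_r}\,\|f\|_p\|g\|_r .
\end{equation}
\end{theorem}

Several proofs of such a bound are known. Dou and Zhu \cite{DZ} extend the
Marcinkiewicz interpolation theorem to exponents below $1$. Beckner
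\cite{Beckner} uses symmetrization and the reversed Young inequality. Ng\^o
and Nguyen \cite{NN} expand $f$, $g$ and the kernel by the layer cake formula
and estimate the resulting triple integral. Huang and Tang \cite{HT} obtain a
weighted version from a covering argument and a decomposition into dyadic
annuli.

Closest to our argument is that of Carrillo, Delgadino, Dolbeault, Frank and
Hoffmann \cite[Section 2]{CDDFH}, who treat $f=g$. They pass to the symmetric
decreasing rearrangement in order to bound $I(f,f)$ below by a moment of $f$
about the origin, and then apply the Carlson--Levin inequality
\cite{Carlson,Levin}. Guo, Pu and Xia \cite{GPX} reach all $p,r$ by
rearrangement, a pointwise bound for $I_\lambda f$ obtained by splitting
$\Rset^n$ into three regions, and the Carlson--Levin inequality.

Our H\"older estimate \eqref{eqHolder} is the classical device behind
Carlson's inequality (see Hardy \cite{Hardy}), and the idea of applying such
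an estimate to this problem comes from \cite{CDDFH}. What we add is that no
preferred center has to be found. The estimate holds about every point $y$,
and averaging over $y$ against $g$ produces $I(f,g)$ itself. Neither
rearrangement nor any decomposition is then needed, and $p\neq r$ requires no
extra work.

We next consider the best constant
\[
\Cscr_{n,p,r}=\inf Q(f,g),\qquad Q(f,g)=\frac{I(f,g)}{\|f\|_p\|g\|_r},
\]
where the infimum is over non-zero $f\in L^p$ and $g\in L^r$. A pair attaining
it is called \emph{optimal}. By the duality recalled in Section
\ref{secExistence}, with $q=r/(r-1)<0$ we also have
\begin{equation}\label{eqVariational}
\Cscr_{n,p,r}=\inf\big\{\|I_\lambda f\|_q : f\geqslant0,\ \|f\|_p=1\big\}.
\end{equation}
The following is \cite[Theorem 2]{NN}.

\begin{theorem}\label{thmEXISTENCE}
Optimal pairs exist, and the infimum in \eqref{eqVariational} is attained.
Every minimizer of \eqref{eqVariational} agrees almost everywhere with
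$h(|x-x_0|)$ for some $x_0\in\Rset^n$ and some positive, strictly decreasing
function $h$ on $[0,\infty)$.
\end{theorem}

Finally, in the diagonal case we recover the sharp inequality of
\cite{DZ,Beckner} and \cite[Theorem 3]{NN}, together with its equality cases.

\begin{theorem}\label{thmSHARP}
If $p=r=2n/(2n+\lambda)$, then
\begin{equation}\label{eqSharp}
\Cscr_{n,p,p}=\pi^{-\lambda/2}\,
\frac{\Gamma(n/2+\lambda/2)}{\Gamma(n+\lambda/2)}
\Big(\frac{\Gamma(n)}{\Gamma(n/2)}\Big)^{1+\lambda/n}.
\end{equation}
A pair $(f,g)$ is optimal if and only if $f$ and $g$ are positive multiples of
the same function $(\rho^2+|x-x_0|^2)^{-n-\lambda/2}$, with $\rho>0$ and
$x_0\in\Rset^n$.
\end{theorem}

Formula \eqref{eqSharp} agrees with \cite{CDDFH}; the preprint version of
\cite{NN} prints it with the sign of $\lambda$ reversed.

In \cite{NN}, these two theorems rest on the reversed Riesz rearrangement
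inequality with its equality case, and on a classification of all solutions of
the Euler--Lagrange system by moving spheres. We use neither, and we do not
reprove that classification \cite[Theorem 4]{NN}, since we need only identify
the minimizers. Existence comes from weak compactness, and the rest from Lemma
\ref{lemReflection}. The ideas in that lemma are known ones. The two-point
rearrangement is that of Baernstein and Taylor \cite{BT}, and reflection in
hyperplanes that bisect the constraint goes back to Lopes \cite{Lopes} and
Mari\c{s} \cite{Maris}. Frank and Lieb \cite{FL} used bisecting hyperplanes
and spheres, with reflection positivity, for the classical HLS inequality in
the range $\lambda\geqslant n-2$. Part (iii) of the lemma is a step of their
argument. Applied on $\Sset^n$, it identifies the optimal functions at once.

\section{The reversed HLS inequality: Proof of Theorem \ref{thmMAIN}}
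\label{secMain}

\noindent\textbf{Step 1}. \textit{Normalization.}
By monotone convergence we may take $f$ and $g$ bounded, compactly supported
and non-zero. Replacing them by $c_1f(\tau x)$ and $c_2g(\tau x)$ multiplies
both sides of \eqref{eqRHLS} by $c_1c_2\tau^{-2n-\lambda}$. Choose $c_1,c_2$
so that both functions have integral $1$. Then $I(f,g)$ is a positive multiple
of $\tau^{-\lambda}$, and a choice of $\tau$ gives
\begin{equation}\label{eqNormalization}
\int_{\Rset^n}f=\int_{\Rset^n}g=I(f,g)=1 .
\end{equation}

\noindent\textbf{Step 2}. \textit{H\"older's inequality and averaging.}
Fix $y\in\Rset^n$ and put $w(x)=1+|x-y|^\lambda$. H\"older's inequality with
exponents $1/p$ and $1/(1-p)$, applied to $f^p=(wf)^p\,w^{-p}$, gives
\begin{equation}\label{eqHolder}
\|f\|_p\leqslant A_p\int_{\Rset^n}\big(1+|x-y|^\lambda\big)f(x)\,dx .
\end{equation}
Integrating against $g(y)\,dy$ and using \eqref{eqNormalization}, we get
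$\|f\|_p\leqslant2A_p$. In the same way $\|g\|_r\leqslant2A_r$. Hence
$\|f\|_p\|g\|_r\leqslant4A_pA_r=4A_pA_r\,I(f,g)$. \qed

\begin{remark}
This remark, which is not used later, compares the method with the explicit
constant of \cite{NN}. Put $\alpha=1/p-1$, $\beta=1/r-1$, $s=\lambda/n$,
$\theta=\alpha/s$, and let $\omega_n$ be the volume of the unit ball. With the
weight $1-\theta+\theta|x-y|^\lambda$, Step 2 gives $\|f\|_p\leqslant B$,
where the substitution $e^v=|x|^\lambda$ shows that
\[
B^{1/\alpha}=\frac{\omega_n}s\int_{\Rset}
\big((1-\theta)e^{-\theta v}+\theta e^{(1-\theta)v}\big)^{-1/\alpha}dv
\leqslant\frac{\omega_ns}\beta\Big(1+\frac{\log2}\alpha\Big).
\]
Here we bounded the sum in the integrand below by the largest of its two terms
and $1$, and used $-\theta\log\theta-(1-\theta)\log(1-\theta)\leqslant\log2$.
From $1+u\leqslant2e^{(u-1)/2}$ and $1/p\leqslant e^\alpha$ we get
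$B\leqslant\sqrt2\,p\,(4\omega_ns/\beta)^\alpha$. Treating $g$ likewise,
\[
\Cscr_{n,p,r}\geqslant
\frac1{2pr}\Big(\frac{\beta}{4\omega_ns}\Big)^{\alpha}
\Big(\frac{\alpha}{4\omega_ns}\Big)^{\beta}
\geqslant\frac1{2pr}\Big(\frac{\min\{\alpha,\beta\}}{4\omega_ns}\Big)^{s}.
\]
The last expression is the constant that the computation in
\cite[Section 2]{NN} yields. The preprint has $(pr)^{-1-s}$ in place of
$(pr)^{-1}$. That is a slip: for $n=1$, $\lambda=2$ and $p=r=1/2$ it would
give $1/8$, which exceeds the sharp value $1/(2\pi^2)$.
\end{remark}

\section{Existence and symmetry of optimal functions: Proof of Theorem
\ref{thmEXISTENCE}}\label{secExistence}

We recall the dual form of H\"older's inequality for $0<r<1$ and $q=r/(r-1)$.
If $u$ is measurable with values in $(0,\infty]$, then
\begin{equation}\label{eqDuality}
\|u\|_q=\inf\Big\{\int gu : g\geqslant0,\ \|g\|_r=1\Big\},
\end{equation}
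and when $0<\|u\|_q<\infty$ the infimum is attained exactly at the normalized
multiple of $u^{1/(r-1)}$. Taking $u=I_\lambda f$ proves
\eqref{eqVariational}. It also shows that the minimizers of
\eqref{eqVariational} are the first members of the optimal pairs with
$\|f\|_p=1$.

The next lemma will be used on two spaces. Let $X$ be either $\Rset^n$ or the
unit sphere $\Sset^n\subset\Rset^{n+1}$. On $\Sset^n$ we define $I_\lambda$,
$I$ and $Q$ using the surface measure and the Euclidean distance of
$\Rset^{n+1}$, and we consider only hyperplanes through the origin. A
hyperplane \emph{bisects} $f^p$ if $f^p$ has the same integral over its two
sides.

\begin{lemma}\label{lemReflection}
Suppose that $(f,g)$ minimizes $Q$ on $X$ and that $0<Q(f,g)<\infty$.
\begin{itemize}
\item[(i)] After a change on a null set, $f$ and $g$ are positive and
continuous, and for some constants $c_1,c_2>0$,
\[
f=c_1(I_\lambda g)^{1/(p-1)},\qquad g=c_2(I_\lambda f)^{1/(r-1)} .
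\]
\item[(ii)] Let $H\subset X$ be one open side of a hyperplane, and let
$\bar x$ be the mirror image of $x$. For every $x\in H$, the difference
$f(x)-f(\bar x)$ has the same sign, positive, zero or negative, as
$\int_Hf^p-\int_{X\setminus H}f^p$.
\item[(iii)] If all coordinate hyperplanes bisect $f^p$, then $f(x)$ depends
only on $|x|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two equations are the equality case of \eqref{eqDuality}. Since
$I(f,g)<\infty$, the function $I_\lambda g$ is finite at two distinct points
$x_1,x_2$. As
$1+|y|^\lambda\leqslant C(|x_1-y|^\lambda+|x_2-y|^\lambda)$, we obtain
$\int(1+|y|^\lambda)g<\infty$. Thus $I_\lambda g$ is finite, positive and, by
dominated convergence, continuous. The same holds for $I_\lambda f$.

(ii) Write $\bar f(x)=f(\bar x)$ and $\bar g(y)=g(\bar y)$. For $x,y\in H$ put
\[
a=f-\bar f,\qquad b=g-\bar g,\qquad
k(x,y)=|\bar x-y|^\lambda-|x-y|^\lambda>0 .
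\]
Folding the integrals onto $H$ gives
\begin{align*}
2I(f,g)={}&\int_H\int_H\big(|\bar x-y|^\lambda+|x-y|^\lambda\big)
(f+\bar f)(x)\,(g+\bar g)(y)\,dx\,dy\\
&-\int_H\int_Hk(x,y)\,a(x)\,b(y)\,dx\,dy ,
\end{align*}
and both integrals converge absolutely by the proof of (i). Replace $f$ by
$\max\{f,\bar f\}$ on $H$ and by $\min\{f,\bar f\}$ off $H$, and do the same
to $g$. This preserves the norms and the first integral, and turns $a,b$ into
$|a|,|b|$. By minimality $I$ cannot decrease, so
\[
a(x)b(y)\geqslant0\qquad\text{for all }x,y\in H .
\]
Suppose that $a(x_0)>0$ for some $x_0\in H$. Then $b\geqslant0$ on $H$. By
(i), $f$ is a strictly decreasing function of $I_\lambda g$, so $a(x)$ has the
sign of
\[
I_\lambda g(\bar x)-I_\lambda g(x)=\int_Hk(x,y)\,b(y)\,dy .
\]
Taking $x=x_0$ shows that $b\not\equiv0$, and therefore $a>0$ throughout $H$.
Likewise, if $a$ is negative at one point, it is negative throughout $H$. So
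the sign of $a$ is constant on $H$, and it equals the sign of
$\int_H(f^p-\bar f^{\,p})$.

(iii) By (ii), $f$ is invariant under each coordinate reflection, and hence
$f(-x)=f(x)$. Consequently every hyperplane through the origin bisects $f^p$.
By (ii) again, $f$ is invariant under all reflections fixing the origin, and
any two points of equal length are exchanged by such a reflection.
\end{proof}

We now prove Theorem \ref{thmEXISTENCE}.

\medskip\noindent\textbf{Step 1}. \textit{A minimizing sequence loses no norm.}
As in Section \ref{secMain}, choose a minimizing sequence $(f_j,g_j)$ for $Q$
that satisfies \eqref{eqNormalization}. Then
$\|f_j\|_p\|g_j\|_r\to1/\Cscr_{n,p,r}$, which is finite by Theorem
\ref{thmMAIN}. Since $\int g_j\,I_\lambda f_j=\int g_j$, there is a point at
which $I_\lambda f_j\leqslant1$. Translating both functions, we may take it to
be the origin, so that $\int|x|^\lambda f_j\leqslant1$. Integrating
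$|y|^\lambda\leqslant2^\lambda(|x|^\lambda+|x-y|^\lambda)$ against
$f_j(x)g_j(y)$ gives $\int|y|^\lambda g_j\leqslant2^{\lambda+1}$. H\"older's
inequality, as in \eqref{eqHolder}, now yields
\[
\int_{|x|>R}f_j^p\leqslant
2^p\Big(\int_{|x|>R}(1+|x|^\lambda)^{-p/(1-p)}dx\Big)^{1-p}\longrightarrow0
\quad\text{as }R\to\infty,
\]
uniformly in $j$, and similarly for $g_j^r$.

The functions $f_j^p$ and $g_j^r$ are unit vectors in the reflexive spaces
$L^{1/p}$ and $L^{1/r}$. Along a subsequence they converge weakly to
non-negative limits, which we write as $f^p$ and $g^r$. Their integrals over
balls converge and their tails are uniformly small. Hence
\begin{equation}\label{eqLimitNorm}
\|f\|_p\|g\|_r=1/\Cscr_{n,p,r}.
\end{equation}

\noindent\textbf{Step 2}. \textit{The limit is optimal.}
For every measurable $\varphi\geqslant0$ we have
\begin{equation}\label{eqLSC}
\int\varphi f\leqslant\liminf_{j\to\infty}\int\varphi f_j,\qquad
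\int\varphi g\leqslant\liminf_{j\to\infty}\int\varphi g_j .
\end{equation}
For bounded $\varphi$, this is the weak lower semicontinuity of the norms of
$\varphi^pf_j^p$ in $L^{1/p}$ and of $\varphi^rg_j^r$ in $L^{1/r}$. The
general case follows by monotone convergence. Put
$\varphi_m=\inf_{j\geqslant m}I_\lambda g_j$. The second inequality in
\eqref{eqLSC} gives $I_\lambda g\leqslant\sup_m\varphi_m$, and the first gives
$\int\varphi_mf\leqslant\liminf_jI(f_j,g_j)=1$. Letting $m\to\infty$ we obtain
$I(f,g)\leqslant1$. By \eqref{eqLimitNorm}, the pair $(f,g)$ is optimal.

\medskip\noindent\textbf{Step 3}. \textit{Symmetry.}
Let $(f,g)$ be any optimal pair. Translate it so that the $n$ coordinate
hyperplanes bisect $f^p$. By Lemma \ref{lemReflection}, $f$ is positive and
radial. If $|x|<|x'|$, the open half-space $H=\{z:|z-x|<|z-x'|\}$ contains the
origin, so it carries more than half of $\int f^p$. Since $x\in H$ and
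$\bar x=x'$, Lemma \ref{lemReflection}(ii) gives $f(x)>f(x')$. \qed

\section{The sharp constant in the diagonal case: Proof of Theorem
\ref{thmSHARP}}

Let $p=r=2n/(2n+\lambda)$. Following Lieb \cite{Lieb}, we move the problem to
the sphere. The inverse stereographic projection and its Jacobian are
\[
S(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2},\qquad J(x)=\Big(\frac2{1+|x|^2}\Big)^n,
\]
and they satisfy $|S(x)-S(y)|=\big(J(x)J(y)\big)^{1/(2n)}|x-y|$. Define $F,G$
on $\Sset^n$ by
\[
f=J^{1/p}\,(F\circ S),\qquad g=J^{1/p}\,(G\circ S).
\]
Since $1/p=1+\lambda/(2n)$, a change of variables shows that $Q(F,G)=Q(f,g)$.
Thus $(f,g)$ is optimal if and only if $(F,G)$ minimizes $Q$ on $\Sset^n$.

Let $(f,g)$ be any optimal pair. Translate it so that the $n$ coordinate
hyperplanes bisect $f^p$, and then dilate it so that the unit ball carries
half of $\int f^p$. The map $S$ sends $f^p\,dx$ to $F^p\,d\xi$, the set
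$\{x_i>0\}$ to $\{\xi_i>0\}$, and $\{|x|<1\}$ to $\{\xi_{n+1}>0\}$. Hence all
$n+1$ coordinate hyperplanes of $\Rset^{n+1}$ bisect $F^p$. By Lemma
\ref{lemReflection}(iii), $F$ is constant, and by Lemma
\ref{lemReflection}(i), so is $G$. Thus $f$ and $g$ are multiples of
$(1+|x|^2)^{-n-\lambda/2}$.

An optimal pair exists by Theorem \ref{thmEXISTENCE}, and $Q$ is invariant
under translations, dilations and multiplication by positive constants.
Therefore the optimal pairs are exactly those listed in Theorem
\ref{thmSHARP}, and
\[
\Cscr_{n,p,p}=Q(1,1)
=|\Sset^n|^{-1-\lambda/n}\int_{\Sset^n}|\xi-e|^\lambda\,d\xi,
\qquad e\in\Sset^n .
\]
The substitution $\xi\cdot e=1-2t$ gives
\begin{align*}
\int_{\Sset^n}|\xi-e|^\lambda\,d\xi
&=2^{n+\lambda-1}|\Sset^{n-1}|\int_0^1t^{(n+\lambda)/2-1}(1-t)^{n/2-1}\,dt\\
&=2^{n+\lambda}\pi^{n/2}\,\frac{\Gamma(n/2+\lambda/2)}{\Gamma(n+\lambda/2)} .
\end{align*}
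At $\lambda=0$ this reads $|\Sset^n|=2^n\pi^{n/2}\Gamma(n/2)/\Gamma(n)$, and
\eqref{eqSharp} follows. \qed

\begin{thebibliography}{99}

\bibitem{BT}
A. Baernstein II and B. A. Taylor,
\emph{Spherical rearrangements, subharmonic functions, and $*$-functions in
$n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem{Beckner}
W. Beckner, \emph{Functionals for multilinear fractional embedding},
Acta Math. Sin. (Engl. Ser.) \textbf{31} (2015), 1--28.

\bibitem{Carlson}
F. Carlson, \emph{Une in\'egalit\'e},
Ark. Mat. Astron. Fys. \textbf{25} (1934), 1--5.

\bibitem{CDDFH}
J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank and F. Hoffmann,
\emph{Reverse Hardy--Littlewood--Sobolev inequalities},
J. Math. Pures Appl. \textbf{132} (2019), 133--165.

\bibitem{DZ}
J. Dou and M. Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality},
Int. Math. Res. Not. IMRN (2015), no. 19, 9696--9726.

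\bibitem{FL}
R. L. Frank and E. H. Lieb,
\emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev
inequality}, Calc. Var. Partial Differential Equations \textbf{39} (2010),
85--99.

\bibitem{GPX}
Q. Guo, Z. Pu and J. Xia,
\emph{Some reverse Hardy--Littlewood--Sobolev type inequalities},
arXiv:2608.11818.

\bibitem{Hardy}
G. H. Hardy, \emph{A note on two inequalities},
J. London Math. Soc. \textbf{11} (1936), 167--170.

\bibitem{HT}
L. Huang and H. Tang,
\emph{Sharp weighted bounds for reverse fractional integral operators},
arXiv:2611.15075.

\bibitem{Levin}
V. I. Levin, \emph{Exact constants in inequalities of the Carlson type},
Dokl. Akad. Nauk SSSR \textbf{59} (1948), 635--638.

\bibitem{Lieb}
E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and
related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{Lopes}
O. Lopes, \emph{Radial symmetry of minimizers for some translation and
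rotation invariant functionals}, J. Differential Equations \textbf{124}
(1996), 378--388.

\bibitem{Maris}
M. Mari\c{s}, \emph{On the symmetry of minimizers},
Arch. Ration. Mech. Anal. \textbf{192} (2009), 311--330.

\bibitem{NN}
Q. A. Ng\^o and V. H. Nguyen,
\emph{Sharp reversed Hardy--Littlewood--Sobolev inequality on $\Rset^n$},
Israel J. Math. \textbf{220} (2017), 189--223. We refer to the preprint
arXiv:1508.02041.

\end{thebibliography}

\end{document}
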